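# A short proof of the Bell–Burris–Yeats theorem on spectra of systems of equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Burris and Yeats described the solution of an elementary system of equations over sets of natural numbers: its uniqueness, its minima, its gcds and its periodicity. We prove their main theorem in six short steps, directly from the definitions, and deduce its power series form. The chief simplification is that, in a nonlinear component, a translate of each solution set is closed under addition. This removes the need for any theory of least eventual periods. The proof also establishes the formulas for minima and gcds for non-elementary systems, which the original paper asserts for power series without proof.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$ and $\mathbb P=\{1,2,\dots\}$. For $A,B,Q\subseteq\mathbb N$, let $A+B$ be the sumset. Let $n\star B$ be the sum of $n$ copies of $B$, with $0\star B=\{0\}$, and let $Q\star B=\bigcup_{n\in Q}n\star B$.

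A set $A$ is *periodic* if $p+A\subseteq A$ for some $p\in\mathbb P$. It is *eventually periodic* if, for some $p\in\mathbb P$, we have $p+a\in A$ for all large $a\in A$. Equivalently, by cutting $A$ at the threshold, it is the union of a finite set and a possibly empty periodic set.

Put $\min\emptyset=\infty$. For nonempty $A$, put $q(A)=\gcd(A-\min A)$. Thus $d\mid q(A)$ exactly when all elements of $A$ are congruent modulo $d$. Here $\gcd\{0\}=0$, and congruence modulo $0$ is equality.

A *system* $Y=\Gamma(Y)$ in unknown sets $Y=(Y_1,\dots,Y_k)$ is given by
$$
\Gamma_i(Y)=\bigcup_{u\in\mathbb N^k}\bigl(\Gamma_{i,u}+u_1\star Y_1+\dots+u_k\star Y_k\bigr),
$$
where the coefficients $\Gamma_{i,u}$ are arbitrary subsets of $\mathbb N$. Write $\Gamma^t$ for the $t$-th iterate, and $\emptyset$ also for the tuple of empty sets.

- A tuple is *positive* if all its coordinates are subsets of $\mathbb P$.
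- The system is *elementary* if $0\in\Gamma_{i,u}$ implies $u_1+\dots+u_k\ge2$.
- It is *reduced* if no coordinate of $\Gamma^k(\emptyset)$ is empty.
- We write $i\to j$ if $u_j>0$ for some $u$ with $\Gamma_{i,u}\ne\emptyset$. The transitive closure of $\to$ is $\to^+$, and its reflexive transitive closure is $\to^*$.
- The *component* of $i$ is $[i]=\{j:i\to^+j\to^+i\}$, which may be empty.

**Theorem 1** ("The Main Theorem on Set Equations", [1, Theorem 21]). *Let $Y=\Gamma(Y)$ be an elementary system of $k$ equations.*

**(a)** *It has a unique positive solution $T$. For every positive $A$, the iterates $\Gamma^t(A)$ converge to $T$, meaning that they eventually agree with $T$ on each finite interval.*

**(b)** *$T_i=\emptyset$ if and only if $\Gamma^k_i(\emptyset)=\emptyset$.*

*Suppose now that the system is reduced. Put $m_i=\min T_i$ and $q_i=q(T_i)$.*

**(c)** *If $[i]\ne\emptyset$, then $T_i$ is periodic. If moreover $\Gamma_{j,u}\neq\emptyset$ and $\sum_{\ell\in[i]}u_\ell\ge2$ for some $j\in[i]$ and some $u$, then $T_i$ is a cofinite subset of $m_i+q_i\mathbb N$, with $q_i>0$. In particular, $T_i$ is then the union of a finite set and one arithmetic progression.*

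**(d)** *Suppose that, for all positive $Y$,*
$$
\Gamma_i(Y)=P+\bigcup_{Q\in\mathcal Q}\ \sum_{j=1}^k Q_j\star Y_j,
$$
*where $\mathcal Q$ is a finite set of $k$-tuples of subsets of $\mathbb N$. If $P$ is periodic, so is $T_i$. If $P$, all the $Q_j$, and all $T_j$ with $i\to j$ are eventually periodic, so is $T_i$.*

**(e)** *We have $m_i=\min\Gamma_i^k(\emptyset)$ and*
$$
q_i=\gcd\ \bigcup_{j:\,i\to^*j}\ \bigcup_{u\in\mathbb N^k}\bigl(\Gamma_{j,u}+u_1m_1+\dots+u_km_k-m_j\bigr).
$$

**(f)** *If $i\to j$, then $q_i\mid q_j$.*

Our (c) also identifies the common difference of the progression, which [1] does in its Lemma 13. Our (d) omits some hypotheses of [1] that are not needed: that $[i]=\emptyset$ and, in the periodic case, that the $Q_j$ and $T_j$ are periodic.

## 2. Earlier work and what is new

The only earlier proof of the whole theorem that I know is that of Bell, Burris and Yeats [1]. All numbering and comparisons refer to its arXiv version. That proof uses the contraction principle and ten auxiliary results: Lemmas 3, 4, 6, 11–13, 15–17 and Proposition 18.

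Parts of the theorem have counterparts elsewhere.

- Stephenson [5, Proposition 2.2] proves the single-progression conclusion for sizes of irreducible critical multitype Galton–Watson trees. He cuts trees at the first generation of a fixed type, describes the set of sizes explicitly, and applies a variant of the Frobenius coin lemma.
- Pivoteau and Salvy [3] prove that the leading terms of a well-founded system of $k$ species equations are reached in $k$ iterations. They also compute periods for combinatorial specifications.
- If the coefficients are finite and only finitely many are nonempty, eventual periodicity follows from Parikh's theorem [2], for which Rubtsov [4] gives a short proof. This does not cover Theorem 1, whose solutions need not be eventually periodic: $Y=A$ is elementary for every $A\subseteq\mathbb P$.

The contribution here is a complete proof that uses none of these results. It makes four replacements.

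| Part | Proof in [1] | Proof here |
|---|---|---|
| One progression, (c) | Least eventual periods, counts in windows, and subgroups of residues (Lemmas 4, 11–13) | A translate of $T_i$ is closed under addition |
| Emptiness and minima, (b), (e) | Chains of indices whose minima drop, then a pigeonhole argument (Lemmas 15–17, Proposition 18) | The times at which the minima first appear have no gaps |
| Closure, (d) | Decomposition into progressions and a calculus of identities (Lemmas 3, 4, 6) | A periodic set plus any set is periodic |
| The gcd, (e) | Induction on the iterates of a second, shifted system | One congruence in the original system |

Section 5 also proves a claim left unproved in [1, §4.4].

Several ideas are retained from [1]: the contraction idea in Step 1, the inclusions (3) and (4), the plan of proving two divisibilities in Step 4, and the period $pb$ in Step 6. Taking the union of the iterates is Kleene's construction, and Step 2 is in the spirit of the Bellman–Ford algorithm. The block argument ending Step 5 is the classical one used for periods of Markov chains.

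## 3. Proof of Theorem 1

A *rule for $i$* is a list $(c;j_1,\dots,j_r)$, with $j_1\le\dots\le j_r$, such that $c\in\Gamma_{i,u}$, where $u_j$ counts the occurrences of $j$ among $j_1,\dots,j_r$. By definition, $\Gamma_i(A)$ consists of the numbers
$$
n=c+a_1+\dots+a_r,\qquad (c;j_1,\dots,j_r)\text{ a rule for }i,\quad a_s\in A_{j_s}. \tag{1}
$$
In an elementary system, $c>0$ whenever $r\le1$. Therefore
$$
\text{if all the } a_s \text{ in (1) are positive, then } n \text{ is positive and exceeds each } a_s. \tag{2}
$$

**Step 1: the solution.** Since $\Gamma$ preserves inclusion, the tuples $T^{(t)}=\Gamma^t(\emptyset)$ increase with $t$. Let $T$ be their union. Each sum (1) has finitely many terms, so $\Gamma(T)=\bigcup_t\Gamma(T^{(t)})=T$.

By (2), $\Gamma$ preserves positivity, so $T$ is positive. Also by (2), if two positive tuples agree on $[0,t]$, their images agree on $[0,t+1]$. All positive tuples agree on $\{0\}$. Hence, for positive $A$, the tuple $\Gamma^t(A)$ agrees with $\Gamma^t(T)=T$ on $[0,t]$. This gives convergence and, when $A$ is a solution, $A=T$. So (a) holds.

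**Step 2: the minima.** For each $i$ with $T_i\neq\emptyset$, let $m_i=\min T_i$, and let $h(i)\geq1$ be the first $t$ with $m_i\in T_i^{(t)}$.

Suppose $h(i)=t+1\ge2$. Write $m_i$ in the form (1), with $a_s\in T^{(t)}_{j_s}$. Each $a_s$ equals $m_{j_s}$, since otherwise replacing it by $m_{j_s}$ would give a smaller element of $T_i$. So $h(j_s)\le t$ for all $s$. Equality holds for some $s$, since otherwise $m_i\in\Gamma_i(T^{(t-1)})=T_i^{(t)}$.

The values of $h$ therefore form an initial segment of $\mathbb P$. There are at most $k$ values, so $h(i)\le k$. Thus $m_i\in T_i^{(k)}\subseteq T_i$ whenever $T_i\ne\emptyset$. This proves (b) and the first formula of (e).

From now on the system is reduced, so every $T_j$ is nonempty.

**Step 3: translates.** If $i\to j$, choose a rule for $i$ in which $j$ occurs. In (1), let the term at one such occurrence range over $T_j$, and fix every other term at $m_{j_s}$. This gives $p+T_j\subseteq T_i$, where $p>0$ by (2). Composing along a path, we get
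$$
i\to^+j\quad\Longrightarrow\quad p+T_j\subseteq T_i\ \text{ for some }p>0. \tag{3}
$$
Taking $j=i$ proves the first assertion of (c). By (3), the elements of $T_j$ are also all congruent modulo $q_i$. Hence $q_i\mid q_j$ whenever $i\to^*j$, which proves (f).

**Step 4: the gcd.** Define the *excess* of a rule $(c;j_1,\dots,j_r)$ for $j$ to be
$$
e=c+m_{j_1}+\dots+m_{j_r}-m_j .
$$
Fix $i$, and let $g$ be the gcd of the excesses of all rules for all $j$ with $i\to^*j$. The second formula of (e) says that $q_i=g$.

For each such rule, both $m_j$ and $m_j+e$ lie in $T_j$, so $q_i\mid q_j\mid e$. Hence $q_i\mid g$.

Conversely, we show by induction on $t$ that $T_j^{(t)}\subseteq m_j+g\mathbb Z$ whenever $i\to^*j$. This is trivial for $t=0$. If $n\in T_j^{(t+1)}$ is written as in (1), with $a_s\in T^{(t)}_{j_s}$, then $i\to^*j_s$ for each $s$, so
$$
n\equiv c+m_{j_1}+\dots+m_{j_r}\equiv m_j\pmod g .
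$$
Taking $j=i$ gives $g\mid q_i$, which completes (e).

**Step 5: one progression.** Under the second hypothesis of (c), some rule for some $j\in[i]$ has indices $\ell,\ell'\in[i]$ in two different places. Fixing its other terms shows that $T_j$ contains a translate of $T_\ell+T_{\ell'}$. By (3), each of $T_\ell$ and $T_{\ell'}$ contains a translate of $T_i$, and $T_i$ contains a translate of $T_j$. Adding the four shifts gives $p\in\mathbb N$ with
$$
p+T_i+T_i\subseteq T_i . \tag{4}
$$
Now add $p$ to both sides: **the set $M=p+T_i$ is closed under addition.**

Its difference set $M-M=T_i-T_i$ is therefore a subgroup of $\mathbb Z$. It equals $q\mathbb Z$, where $q=q_i$ is the gcd of these differences. It contains $M$, because $w=2w-w$. Since $M$ has a positive element, $q>0$.

Choose $w$ with $w,\,w+q\in M$. For each $n\ge1$, sums of $n$ terms from $\{w,w+q\}$ give the block
$$
nw,\quad nw+q,\quad\dots,\quad nw+nq
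$$
inside $M$. Once $nq\ge w$, each block reaches the start of the next. So $M$ is a cofinite subset of $q\mathbb N$. Subtracting $p$ completes (c).

**Step 6: closure.** A periodic set plus any set is periodic, with the same period. This proves the first assertion of (d).

For the second, write eventually periodic sets as $E\cup R$, with $E$ finite and $R$ periodic. Three operations preserve this form.

- *Finite unions.* A finite union of periodic sets is periodic: multiply the periods.
- *Sums.* The set $(E\cup R)+(E'\cup R')$ is the union of the finite set $E+E'$ and three periodic sets.
- *The operation $Q\star B$, for nonempty $B\subseteq\mathbb P$.* If $Q=E\cup R$, then $Q\star B=(E\star B)\cup(R\star B)$. The first part is a finite union of finite sums of copies of $B$. The second is periodic: if $p$ is a period of $R$ and $b\in B$, appending $p$ summands equal to $b$ shows that $pb+R\star B\subseteq R\star B$.

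Finally, $T_i=\Gamma_i(T)$ is unchanged if we replace each argument $T_j$ with $i\not\to j$ by $\{1\}$. All arguments are then nonempty, eventually periodic subsets of $\mathbb P$, so these three facts prove (d). ∎

## 4. The power series form

Write $\operatorname{Spec}f$ for the set of exponents with nonzero coefficient in a series $f(x)$, and apply this coordinatewise to tuples. Let
$$
G_i(x,y)=\sum_{u\in\mathbb N^k}G_{i,u}(x)\,y_1^{u_1}\cdots y_k^{u_k}\qquad(1\le i\le k)
$$
be formal power series with nonnegative real coefficients and $G(0,0)=0$. Let $J$ be the Jacobian matrix $\partial G/\partial y$ at $(0,0)$. Write $G^t(x,A)$ for the $t$-th iterate of $A\mapsto G(x,A)$.

The *associated set system* has $\Gamma_{i,u}=\operatorname{Spec}G_{i,u}$. It is elementary exactly when $J=0$.

**Theorem 2** (the main theorem on power series systems, [1, Theorem 26]). *Suppose $J=0$.*

1. *The system $y=G(x,y)$ has a unique solution $f\in(x\mathbb R[[x]])^k$. Its coefficients are nonnegative, and $G^t(x,A)\to f$ in the $x$-adic topology for every $A\in(x\mathbb R[[x]])^k$.*
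2. *$\operatorname{Spec}f$ is the solution $T$ of the associated set system given by Theorem 1(a).*
3. *The following are equivalent: $f_i=0$; $G_i^k(x,0)=0$; $T_i=\emptyset$; $\Gamma_i^k(\emptyset)=\emptyset$; $\min T_i=\infty$.*
4. *Once the unknowns with $f_i=0$ are eliminated, Theorem 1(c)–(f) applies to the spectra.*

*Proof.* Let $A\in(x\mathbb R[[x]])^k$. The coefficient of $x^n$ in $G_i(x,A)$ is the finite sum of the products
$$
\gamma\cdot[x^{a_1}]A_{j_1}\cdots[x^{a_r}]A_{j_r} \tag{5}
$$
over all rules $(c;j_1,\dots,j_r)$ for $i$ and all positive $a_s$ with $n=c+a_1+\dots+a_r$. Here $\gamma>0$ is the coefficient of $x^cy_{j_1}\cdots y_{j_r}$ in $G_i$.

By (2), this sum is empty for $n=0$ and involves only coefficients of $A$ of index below $n$. So $f=G(x,f)$ is a recursion that defines the coefficients of $f$ uniquely and keeps them nonnegative. By induction, $G^t(x,A)$ agrees with $f$ through degree $t$. This proves 1.

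If $A$ has nonnegative coefficients, the terms (5) cannot cancel, so
$$
\operatorname{Spec}G(x,A)=\Gamma(\operatorname{Spec}A). \tag{6}
$$
Taking $A=f$ proves 2. Iterating (6) from $A=0$ gives $\operatorname{Spec}G^k(x,0)=\Gamma^k(\emptyset)$, so 3 follows from Theorem 1(b).

Substitute $0$ for the vanishing unknowns and delete their equations. The remaining system still has $J=0$, and its solution has no zero coordinate. Its set system is therefore reduced, by 3. This proves 4. ∎

## 5. Systems that are not elementary

For any system, the first paragraph of Step 1 shows that $T=\bigcup_t\Gamma^t(\emptyset)$ is a solution. It is the least solution, because $\Gamma$ preserves inclusion.

**Theorem 3.** *For the least solution of an arbitrary system, Theorem 1(b) holds. If the system is reduced, then (e) and (f) hold, and the second assertion of (c) holds whenever $T_i\ne\{0\}$.*

*Proof.* Step 2 does not use (2). Without (2), Step 3 gives (3) with $p\ge0$, which suffices for (f) and for Steps 4 and 5. Step 5 also needs a positive element in $M$, and $T_i\neq\{0\}$ supplies one. ∎

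The equation $Y=\{1\}\cup Y$ shows that (a) and the first assertion of (c) do not extend.

In [1, §4.4], the hypothesis $J=0$ is relaxed to the existence of a nonnegative inverse of $I-J$. The authors state, without proof, that the formulas for $m_i$ and $q_i$ can still be applied to the original system. We can now prove this.

**Corollary 4.** *Let $G$ have nonnegative coefficients, with $G(0,0)=0$, and suppose $I-J$ has a nonnegative inverse. Then $y=G(x,y)$ has a unique solution $f\in(x\mathbb R[[x]])^k$, and $\operatorname{Spec}f$ is the least solution of the set system associated with $G$. If no $f_i$ vanishes, both formulas of Theorem 1(e) hold for that system.*

*Proof.* As in [1], write $G=Jy+H$. The system is equivalent to $y=(I-J)^{-1}H(x,y)$, to which Theorem 2 applies. So $f$ exists, is unique, and has nonnegative coefficients.

The expansion (5) and the identity (6) do not require $J=0$. By (5) and induction, the iterates $G^t(x,0)$ increase coefficientwise and are bounded by $f$. They therefore have a coefficientwise real limit. Each coefficient of $G(x,A)$ is a polynomial in finitely many coefficients of $A$, so this limit is a solution, and hence equals $f$. By (6),
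$$
\operatorname{Spec}f=\bigcup_t\operatorname{Spec}G^t(x,0)=\bigcup_t\Gamma^t(\emptyset).
$$
If no $f_i$ vanishes, Theorem 3 shows first that the set system is reduced and then that (e) holds. ∎
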